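\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Var}{\mathcal V}
\newcommand{\Qv}{\mathcal Q}
\newcommand{\Epi}{\operatorname{Epi}}
\newcommand{\Subg}{\operatorname{Subg}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\topiso}{\cong_{\mathrm{top}}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\title[Procountable groups in a variety]{Isomorphism of procountable groups is universal analytic in all but the squarefree abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

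\begin{document}
\raggedbottom
\begin{abstract}
We determine the complexity of topological isomorphism of procountable groups in every variety of groups. An abelian variety of squarefree exponent has countably many isomorphism types. In every other variety the relation is universal analytic. In particular, it is universal on abelian groups of exponent $p^2$ for each prime $p$, which gives a negative answer to the question of Gao, Nies, and Paolini whether abelian procountable groups are classifiable by countable structures. Universality also holds for inverse limits of torsion-free abelian groups, and in each case all stages can be one fixed group. We represent an arbitrary analytic equivalence relation by a matching problem for finite multisets in the plane, store these multisets in the derived towers of a tower of vector spaces, and make the bonding maps surjective by adding relatively free generators. The matching problem also shows that uniform homeomorphism is universal on countable, locally compact, complete ultrametric spaces.
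\end{abstract}
\maketitle

\section{Introduction}

The inverse limit of a sequence of countable discrete groups and surjective homomorphisms is called a \emph{procountable} group. Dai, Deng, Shi, Wu, and Yang showed that classifying these groups up to topological isomorphism is as hard as any analytic classification problem \cite[Theorem~1.2]{DDSWY}. Their construction gives no control over the laws of the groups, and it leaves open the abelian, nilpotent, and bounded-exponent cases \cite[Section~6]{DDSWY}. We settle the problem under an arbitrary set of group laws.

Let $\N=\{0,1,\ldots\}$ and $\N_{>0}=\N\setminus\{0\}$, and let $A^{(\N)}$ be the direct sum of countably many copies of an abelian group $A$. An equivalence relation $E$ on a standard Borel space \emph{Borel reduces} to another, $E'$, if some Borel map $f$ satisfies $x\mathrel Ey\Leftrightarrow f(x)\mathrel{E'}f(y)$. An analytic equivalence relation is \emph{universal analytic} if all analytic equivalence relations Borel reduce to it. We parametrize groups by the standard Borel space $\Subg(S_\infty)$ of closed subgroups of $S_\infty=\operatorname{Sym}(\N)$, and $\topiso$ denotes topological isomorphism.

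A \emph{variety} is the class of all groups satisfying a given set of laws. For a variety $\Var$, let $\PC_\Var$ consist of the procountable members of $\Subg(S_\infty)$ that lie in $\Var$, and let $\cong_\Var$ be the restriction of $\topiso$ to $\PC_\Var$. The upper bound follows from earlier work.

\begin{proposition}\label{prop:ambient}
For every variety $\Var$, the set $\PC_\Var$ is Borel and $\cong_\Var$ is analytic.
\end{proposition}
\begin{proof}
The procountable groups form a Borel subset of $\Subg(S_\infty)$ \cite[Proposition~3.3]{GNP}, and $\topiso$ is analytic on $\Subg(S_\infty)$ \cite[p.~1191]{KNT}. A dense sequence in each closed subgroup can be chosen in a Borel way \cite[Theorem~12.13]{Kechris}. Each of the countably many laws of $\Var$ can be tested on that sequence.
\end{proof}

Call a class of groups \emph{abelian of squarefree exponent} if its members are abelian and satisfy a common law $x^m=1$ with $m\geq1$ squarefree.

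\begin{theorem}\label{thm:main}
Let $\Var$ be a variety of groups.
\begin{enumerate}
\item If $\Var$ is abelian of squarefree exponent, then $\cong_\Var$ has countably many classes.
\item In every other case, $\cong_\Var$ is universal analytic.
\end{enumerate}
\end{theorem}

Thus abelian groups of exponent $4$ already realize the full complexity of non-Archimedean Polish groups. By contrast, there are only countably many countable abelian groups of exponent $4$, and by duality only countably many compact metrizable ones.

The second part has a sharper form in which the stages are fixed. Following \cite{DDSWY}, for a countable group $H$ we give the set $\Epi(H)$ of surjective endomorphisms the Polish topology of pointwise convergence. For $\alpha,\beta\in\Epi(H)^\N$, put
\begin{equation}\label{eq:fixed-group}
 G_H(\alpha)=\{(h_t)\in H^\N:\alpha_t(h_{t+1})=h_t\text{ for all }t\},\qquad
 \alpha\sim_H\beta\ \Longleftrightarrow\ G_H(\alpha)\topiso G_H(\beta).
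\end{equation}
A \emph{quasivariety} is a class of groups defined by implications from finitely many equations to an equation. Varieties and the class of torsion-free abelian groups are examples.

\begin{theorem}\label{thm:fixed-group}
Every quasivariety that is not abelian of squarefree exponent contains a countable group $H$ such that $\sim_H$ is universal analytic. In particular, $\sim_H$ is universal analytic for
\begin{equation}\label{eq:examples}
 H=(\Z/p\Z)^{(\N)}\oplus(\Z/p^2\Z)^{(\N)}\quad(p\text{ prime})
 \qquad\text{and}\qquad H=\Q^{(\N)}\oplus\Z^{(\N)}.
\end{equation}
\end{theorem}

Our method applies to metric spaces as well. For a pruned tree $T$ on $\N$, the branch space $[T]$ carries the complete ultrametric in which two branches first differing at index $j$ have distance $2^{-j}$.

\begin{theorem}\label{thm:ultrametric}
Uniform homeomorphism of branch spaces of pruned trees is universal analytic. The reductions can be chosen so that every resulting space is countable and all its balls of radius less than $1$ are compact.
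\end{theorem}

The systematic study of $\topiso$ on classes of closed subgroups of $S_\infty$ began with Kechris, Nies, and Tent. They proved that on the compact and on the locally compact groups it is Borel bireducible with isomorphism of countable graphs \cite{KNT}. Paolini and Shelah reduced graph isomorphism to isomorphism of countable torsion-free abelian groups \cite{PS}, which gives a lower bound for abelian procountable groups. Outside the non-Archimedean class, Ferenczi, Louveau, and Rosendal proved universality for isomorphism of abelian Polish groups and for uniform homeomorphism of complete separable metric spaces \cite{FLR}.

Gao, Nies, and Paolini reduced the bounded-difference relation $\ell_\infty$ to uniform homeomorphism of branch spaces, and reduced the latter to isomorphism of procountable groups of class two and odd prime exponent \cite{GNP}. They asked three questions: whether isomorphism of procountable groups is universal analytic, whether uniform homeomorphism of Polish ultrametric spaces is, and whether abelian procountable groups are classifiable by countable structures \cite[Questions~1.5--1.7]{GNP}. The first was answered in \cite{DDSWY}, where a group $H$ with $\sim_H$ universal was also constructed. Theorem~\ref{thm:main} answers the third in the negative, since a universal analytic relation is not classifiable by countable structures. Theorem~\ref{thm:ultrametric} gives a positive answer to the second.

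Genevois and Paolini, who construct an almost full embedding of inverse systems of graphs into topological groups, report that Gao, He, Nies, and Paolini have also proved universality for the class of all procountable groups \cite[Section~1]{GP}. We have not been able to consult that work. We therefore claim no priority for the first sentence of Theorem~\ref{thm:ultrametric}, or for the class-two case of Theorem~\ref{thm:main} that follows from it by \cite{GNP}.

The proof in \cite{DDSWY} uses noncommutative groups to remember a graph, whose automorphisms supply the permitted symmetries of a family of weights. We use no graph. Section~\ref{sec:diagrams} describes an analytic equivalence relation by countably many numerical coordinates, using a variant of the normal form of Louveau and Rosendal \cite{LR}. Each coordinate becomes the division of a fixed mass between two points of $\N^2$, joined by several channels. The mass can be moved if just one channel is wide enough. This disjunction expresses the existential quantifier in the analytic relation.

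Section~\ref{sec:towers} stores the $k$th multiset in the $k$th derived tower of a single tower of vector spaces. Labeling countably many objects by ranks, and then comparing them by counting under one modulus, is an idea from \cite[Section~2]{GNP}. Our towers imitate the generalized Pr\"ufer groups of Ulm theory \cite{Fuchs}; for the related theory of towers and $\lim^1$, see \cite[Section~7]{CL}. Matchings and interleavings are borrowed from persistence theory, and Proposition~\ref{prop:count} is an elementary relative of the algebraic stability theorem \cite{CCGGO,BL}. Section~\ref{sec:groups} passes from towers to groups in a given variety. Section~\ref{sec:borel} proves Theorems~\ref{thm:main} and~\ref{thm:fixed-group}, and Section~\ref{sec:ultrametric} proves Theorem~\ref{thm:ultrametric}.

\section{Diagrams and their matchings}\label{sec:diagrams}

An analytic equivalence relation on a standard Borel space reduces to one on $2^\N$: embed the space as a Borel subset and extend the relation by equality. For the rest of the paper we fix an analytic equivalence relation $E$ on $2^\N$.

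\subsection{Finite metrics attached to an analytic relation}
Choose a set $\mathcal T\subseteq\bigcup_n(2^n\times2^n\times\N^n)$, closed under simultaneous restriction, such that
\begin{equation}\label{eq:tree-representation}
 x\mathrel Ey\quad\Longleftrightarrow\quad
 \exists w\in\N^\N\ \forall n\quad(x\restr n,y\restr n,w\restr n)\in\mathcal T.
\end{equation}
We may assume that $\mathcal T$ is symmetric in its first two coordinates. Indeed, $E$ is symmetric, and a branch through the union of two trees is a branch through one of them.

Let $n\geq1$ and $u,v\in2^n$. A \emph{chain} from $u$ to $v$ with $\ell\geq0$ links consists of points $u=u_0,\ldots,u_\ell=v$ of $2^n$ and witnesses $w_1,\ldots,w_\ell\in\N^n$ with $(u_{j-1},u_j,w_j)\in\mathcal T$. For $s\in\N_{>0}^n$, its \emph{$s$-cost} is
\begin{equation}\label{eq:cost}
 \sum_{j=1}^{\ell}\ \max_{i<n}\frac{w_j(i)+1}{s(i)}.
\end{equation}
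Let $d_s(u,v)$ be the minimum of $1$ and the $s$-costs of all chains from $u$ to $v$. All costs are multiples of $1/N_s$, where $N_s=\prod_{i<n}s(i)$. Hence the minimum exists, and $N_sd_s(u,v)\in\{0,\ldots,N_s\}$. Reversing and concatenating chains shows that $d_s$ is a metric on $2^n$.

\begin{lemma}\label{lem:metrics}
Let $x,y\in2^\N$.
\begin{enumerate}
\item If $x\mathrel Ey$, there is $\lambda\in\N_{>0}^\N$ such that $d_s(x\restr n,y\restr n)\leq\max_{i<n}\lambda(i)/s(i)$ for all $n\geq1$ and $s\in\N_{>0}^n$.
\item If $x$ and $y$ are not $E$-equivalent, then for each $\sigma\in\N_{>0}^\N$ there is $n\geq1$ with $d_{\sigma\restr n}(x\restr n,y\restr n)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $w$ from \eqref{eq:tree-representation}, put $\lambda(i)=w(i)+1$, and use a chain with one link.

For (2), suppose that for every $n\geq1$ some chain from $x\restr n$ to $y\restr n$ has $(\sigma\restr n)$-cost less than $1$. Each link costs at least $1/\sigma(0)$, so such a chain has fewer than $\sigma(0)$ links. Its witnesses satisfy $w_j(i)<\sigma(i)$. Fix a number $\ell$ of links that occurs for infinitely many $n$. As $n$ varies, the chains from $x\restr n$ to $y\restr n$ with $\ell$ links and with $w_j(i)<\sigma(i)$ for all $i,j$ form an infinite, finitely branching tree under restriction. By K\"onig's lemma and \eqref{eq:tree-representation}, there are $x=x_0,\ldots,x_\ell=y$ with $x_{j-1}\mathrel Ex_j$ for each $j$. Thus $x\mathrel Ey$.
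\end{proof}

\subsection{The channel diagrams}
A \emph{modulus} is a strictly increasing function $\phi:\N\to\N$ with $\phi(c)>c$ for all $c$. Two integers $c,c'\in\N$ are \emph{$\phi$-close} if $c\leq\phi(c')$ and $c'\leq\phi(c)$. Two points of $\N^2$ are $\phi$-close if they are so in both coordinates.

A \emph{diagram} is a finite multiset in $\N^2$. Formally, it is a finite set $P$ in which each element $q$ has a position $(a(q),b(q))\in\N^2$. A \emph{$\phi$-matching} of two diagrams is a bijection under which corresponding elements have $\phi$-close positions. Let $C\subseteq\N^2$ be finite. A point $(a,b)$ is \emph{above} $C$ if $a\geq a'$ and $b\geq b'$ for some $(a',b')\in C$. For a modulus $\psi$, we write
\begin{equation}\label{eq:above}
 P[C]=\{q\in P:(a(q),b(q))\text{ is above }C\},\qquad
 \psi C=\{(\psi(a'),\psi(b')):(a',b')\in C\}.
\end{equation}

A \emph{parameter} consists of $n\geq1$, $u\in2^n$, $s\in\N_{>0}^n$, and integers
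\begin{equation}\label{eq:parameter}
 n\leq W<r_{n-1}<\cdots<r_1<r_0<R.
\end{equation}
Enumerate all parameters by $k\in\N_{>0}$. For the $k$th one, write $W_k=W$, $L_k=r_{n-1}$, $U_k=r_0$, and $R_k=R$. We call $k$ \emph{$\psi$-spread} if
\begin{equation}\label{eq:spread}
 \psi(W_k)\leq L_k\qquad\text{and}\qquad\psi(U_k)\leq R_k.
\end{equation}

Fix $k$, and put $N=N_s$, $v_-=(0,r_{n-1})$, and $v_+=(W,r_0)$. For $i<n$, let $\gamma_i$ be the lattice path with unit steps that goes up from $v_-$ to $(0,r_i)$, then right to $(W,r_i)$, and then up to $v_+$. The \emph{channel} $D_i$ is the diagram in which a vertex $(a,b)$ of $\gamma_i$ has multiplicity
\begin{equation}\label{eq:multiplicity}
 N\quad\text{if }a\leq i,\qquad\qquad N/s(i)\quad\text{if }a>i.
\end{equation}
For $x\in2^\N$, put $j(x)=Nd_s(u,x\restr n)$. Define $P_k(x)$ to be the disjoint union of $D_0,\ldots,D_{n-1}$, of $j(x)$ copies of $v_-$, and of $N-j(x)$ copies of $v_+$. This diagram depends only on $x\restr n$. We take its underlying set to be an initial segment of $\N$, with positions that also depend only on $x\restr n$. Every $q\in P_k(x)$ satisfies
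\begin{equation}\label{eq:box}
 a(q)\leq W_k<L_k\leq b(q)\leq U_k<R_k.
\end{equation}

\begin{theorem}\label{thm:diagrams}
Let $x,y\in2^\N$.
\begin{enumerate}
\item If $x\mathrel Ey$, there is one modulus $\phi$ such that $P_k(x)$ and $P_k(y)$ have a $\phi$-matching for every $k$.
\item If $x$ and $y$ are not $E$-equivalent, then for every modulus $\psi$ there are a $\psi$-spread $k$ and a finite $C\subseteq\N^2$ with
\begin{equation}\label{eq:violation}
 \bigl|P_k(x)[\psi C]\bigr|>\bigl|P_k(y)[C]\bigr|.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take $\lambda$ from Lemma~\ref{lem:metrics}(1), and put $\phi(c)=c+\max_{i\leq c}\lambda(i)$. Fix $k$. If $j(x)=j(y)$, the diagrams coincide, so by symmetry we assume $\delta=j(x)-j(y)>0$. By the triangle inequality for $d_s$, there is $i<n$ with
\begin{equation}\label{eq:delta}
 \delta\leq N\qquad\text{and}\qquad\delta\leq\lambda(i)N/s(i).
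\end{equation}
Form a list consisting of $\delta$ copies of $v_-$, then the elements of $D_i$ in their order along $\gamma_i$, and then $\delta$ copies of $v_+$. There is a diagram from which $P_k(x)$ arises by adding the first $\delta+|D_i|$ terms of this list, and $P_k(y)$ by adding the last $\delta+|D_i|$ terms. Match that diagram with itself, and match each of the first $\delta+|D_i|$ terms with the term $\delta$ places later.

Let $v$ and $v'$ be the positions of two matched terms, with $v$ first. If they are equal or adjacent on $\gamma_i$, they are $\phi$-close. Otherwise, consider the vertices of $\gamma_i$ strictly between them. All copies of these vertices occur among the $\delta-1$ intervening terms. By \eqref{eq:multiplicity} and \eqref{eq:delta}, each of these vertices has first coordinate greater than $i$, and there are fewer than $\lambda(i)$ of them. Hence the first coordinate of $v$ is at least $i$, and $v'$ is reached from $v$ in at most $\lambda(i)$ steps up or to the right. The second coordinate of $v$ exceeds $W>i$. So each coordinate $c$ of $v$ increases by at most $\lambda(i)\leq\phi(c)-c$, and $v,v'$ are $\phi$-close.

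(2) Put $\sigma(i)=2^{i+1}\psi(i+1)$, and take $n$ from Lemma~\ref{lem:metrics}(2). Let $k$ be the parameter with $u=x\restr n$, $s=\sigma\restr n$, and
\begin{equation}\label{eq:chosen-parameter}
 W=\psi(n),\qquad r_i=\psi(r_{i+1}+1)\quad(i<n),\qquad R=\psi(r_0),
\end{equation}
where $r_n$ stands for $W$. It is $\psi$-spread, and $j(x)=0$ and $j(y)=N$. Set
\begin{equation}\label{eq:corners}
 C=\{(l+1,r_{l+1}+1):l<n\},\qquad\text{so that}\qquad
 \psi C=\{(\psi(l+1),r_l):l<n\}.
\end{equation}
The point $v_-$ is not above $C$. The point $v_+$ is above $\psi C$, since $(W,r_{n-1})\in\psi C$. Therefore
\begin{equation}\label{eq:difference}
 \bigl|P_k(x)[\psi C]\bigr|-\bigl|P_k(y)[C]\bigr|
 =N-\sum_{i<n}\bigl|D_i[C]\setminus D_i[\psi C]\bigr|.
\end{equation}

Consider a vertex of $\gamma_i$ that is above $C$ but not above $\psi C$. The first vertical part of $\gamma_i$ has no vertex above $C$, and the last vertical part lies entirely above $\psi C$. So the vertex has the form $(a,r_i)$. For some $l<n$ we have $a\geq l+1$ and $r_i>r_{l+1}$. The second inequality forces $l\geq i$, so $a>i$. Also $a<\psi(i+1)$, because $(\psi(i+1),r_i)\in\psi C$. There are thus at most $\psi(i+1)$ such vertices, each of multiplicity $N/s(i)$. The $i$th summand in \eqref{eq:difference} is at most $2^{-i-1}N$, and the difference is positive.
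\end{proof}

To reduce $E$ to an isomorphism relation, it now suffices to check two things. Matchings with a common modulus must produce an isomorphism, and an isomorphism must exclude \eqref{eq:violation} for some $\psi$.

\section{Recovering diagrams from towers of vector spaces}\label{sec:towers}

Fix a countable field $\Bbbk$. All vector spaces in this section are over $\Bbbk$.

\subsection{Interleavings and derived towers}
A \emph{tower} $A$ consists of vector spaces $A_t$, $t\in\N$, and linear bonding maps $\pi_{m,t}:A_m\to A_t$ for $m\geq t$, compatible with composition and with $\pi_{t,t}=\mathrm{id}$. The bonding maps need not be surjective. For a modulus $\theta$, a \emph{$\theta$-interleaving} of towers $A$ and $B$ is a family of linear maps $f_t:A_{\theta(t)}\to B_t$ and $g_t:B_{\theta(t)}\to A_t$ such that, for $m\geq t$,
\begin{equation}\label{eq:interleaving}
\begin{aligned}
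 \pi_{m,t}f_m&=f_t\pi_{\theta(m),\theta(t)},&\qquad g_tf_{\theta(t)}&=\pi_{\theta(\theta(t)),t},\\
 \pi_{m,t}g_m&=g_t\pi_{\theta(m),\theta(t)},&\qquad f_tg_{\theta(t)}&=\pi_{\theta(\theta(t)),t}.
\end{aligned}
\end{equation}
We call $A$ and $B$ \emph{interleaved} if they have a $\theta$-interleaving for some $\theta$. This is the usual notion of isomorphism in the pro-category, but we use only the definition just given.

The \emph{derived tower} $\partial A$ is the subtower
\begin{equation}\label{eq:derived}
 (\partial A)_t=\bigcap_{m\geq t}\pi_{m,t}(A_m).
\end{equation}
The operation $\partial$ commutes with direct sums. It also respects interleavings without changing the modulus.

\begin{lemma}\label{lem:derived}
A $\theta$-interleaving of $A$ and $B$ restricts to a $\theta$-interleaving of $\partial^kA$ and $\partial^kB$ for every $k$.
\end{lemma}
\begin{proof}
Let $v\in(\partial A)_{\theta(t)}$ and $m\geq t$. Write $v=\pi_{\theta(m),\theta(t)}w$. Then $f_tv=\pi_{m,t}f_mw$. Hence $f_tv\in(\partial B)_t$. The same holds for $g$, and the lemma follows by induction on $k$.
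\end{proof}

\subsection{The tree towers}
Let $k\in\N$ and $0\leq a\leq b<M$. A \emph{word} is a strictly increasing sequence $\mu$ of at most $k$ integers, all at least $M$. Its \emph{height} $h(\mu)$ is its last entry, and the empty word has height $b$. Heights increase strictly along initial segments.

For $a\leq t\leq h(\mu)$, let $\mu[t]$ be the pair $(\bar\mu,t)$, where $\bar\mu$ is the shortest initial segment of $\mu$ of height at least $t$. These pairs are the \emph{nodes} of level $t$. For $t<a$ there are no nodes, and we put $\mu[t]=0$. In both cases,
\begin{equation}\label{eq:initial-segment}
 \bar\mu[t]=\mu[t]\quad\text{whenever $\bar\mu$ is an initial segment of $\mu$ and $h(\bar\mu)\geq t$.}
\end{equation}
Let $S(k,M;a,b)$ be the tower whose level $t$ has the nodes of level $t$ as a basis, with bonding maps
\begin{equation}\label{eq:tree-bonding}
 \pi_{m,t}(\mu[m])=\mu[t]\qquad(t\leq m\leq h(\mu)).
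\end{equation}
These maps are well defined by \eqref{eq:initial-segment}. For $k=0$ we obtain the \emph{interval tower} $I(a,b)$. It equals $\Bbbk$ at the levels $a,\ldots,b$, with identity maps between them, and vanishes elsewhere.

\begin{lemma}\label{lem:tree}
The tree towers have the following properties.
\begin{enumerate}
\item $\partial S(k,M;a,b)=S(k-1,M;a,b)$ for $k\geq1$, and $\partial I(a,b)=0$.
\item If $k\geq1$ and $t\leq m\leq M$, the bonding map $\pi_{m,t}$ of $S(k,M;a,b)$ is surjective.
\item If $(a,b)$ and $(a',b')$ are $\phi$-close, with $a\leq b<M$ and $a'\leq b'<M$, then $S(k,M;a,b)$ and $S(k,M;a',b')$ have a $\phi$-interleaving.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $\pi_{m,t}$ is spanned by the nodes $\mu[t]$ with $h(\mu)\geq m$. A node $(\bar\mu,t)$ therefore lies in this image exactly when $\bar\mu$ is an initial segment of a word of height at least $m$. A word of length less than $k$ has extensions of arbitrarily large height, while a word of length $k$ has no proper extension. This proves (1). If $k\geq1$, every word is an initial segment of a word of height at least $M$, which proves (2).

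For (3), the two towers have the same words. Write $h'$ and $\mu[t]'$ for heights and nodes in the second. Since $\phi$ is strictly increasing, $a\leq\phi(a')$, and $b\leq\phi(b')$, we have
\begin{equation}\label{eq:close}
 h(\mu)\geq\phi(t)\ \Longrightarrow\ h'(\mu)\geq t,\qquad\qquad
 \phi(t)<a\ \Longrightarrow\ t<a'.
\end{equation}
Define $f_t$ by sending each node $(\bar\mu,\phi(t))$ to $\bar\mu[t]'$. We claim that
\begin{equation}\label{eq:tree-map}
 f_t(\mu[\phi(t)])=\mu[t]'\qquad\text{whenever }h(\mu)\geq\phi(t).
\end{equation}
If $\phi(t)<a$, both sides vanish by \eqref{eq:close}. Otherwise $\mu[\phi(t)]=(\bar\mu,\phi(t))$ for an initial segment $\bar\mu$ with $h'(\bar\mu)\geq t$, and \eqref{eq:initial-segment} in the second tower gives the claim. Symmetrically, there are maps $g_t$ with $g_t(\mu[\phi(t)]')=\mu[t]$ whenever $h'(\mu)\geq\phi(t)$. Evaluating on nodes with these formulas and \eqref{eq:tree-bonding} gives all four identities in \eqref{eq:interleaving}.
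\end{proof}

Put $M_k=\max\{R_1,\ldots,R_k\}$, and define
\begin{equation}\label{eq:tower}
 A(x)=\bigoplus_{k\geq1}\ \bigoplus_{q\in P_k(x)}S\bigl(k,M_k;a(q),b(q)\bigr)\qquad(x\in2^\N).
\end{equation}

\begin{theorem}\label{thm:towers}
For $x,y\in2^\N$, we have $x\mathrel Ey$ if and only if $A(x)$ and $A(y)$ are interleaved.
\end{theorem}

The proof rests on the following estimate.

\subsection{The counting estimate}

\begin{proposition}\label{prop:count}
Suppose $A(x)$ and $A(y)$ have a $\theta$-interleaving, and put $\psi(c)=\theta(\theta(c+1))$. Then $|P_k(x)[\psi C]|\leq|P_k(y)[C]|$ for every $\psi$-spread $k$ and every finite $C\subseteq\N^2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:tree}(1),
\begin{equation}\label{eq:splitting}
 \partial^kA(x)=I\oplus J,\qquad I=\bigoplus_{q\in P_k(x)}I\bigl(a(q),b(q)\bigr),
\end{equation}
where $J$ is a direct sum of towers $S(l-k,M_l;a,b)$ with $l>k$. Write $\partial^kA(y)=I'\oplus J'$ in the same way. Since $M_l\geq R_k$, Lemma~\ref{lem:tree}(2) shows that the bonding maps of $J'$ between levels at most $R_k$ are surjective. By Lemma~\ref{lem:derived}, there is a $\theta$-interleaving $(f,g)$ of $I\oplus J$ and $I'\oplus J'$.

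Put $W=W_k$, $t=\theta(W)$, and $\tau=\theta(t)$. Then $W<t<\tau\leq\psi(W)\leq L_k$. By \eqref{eq:box}, every interval summand of $I$ and of $I'$ is nonzero at all levels from $W$ to $\tau$. Let $(e_q)_{q\in P_k(x)}$ be the natural basis of $I_\tau$, and $(e'_{q'})_{q'\in P_k(y)}$ that of $I'_t$. Let $\Lambda:I_\tau\to I'_t$ be $f_t$ followed by the projection along $J'_t$.

We first show that $\Lambda$ is injective. Suppose $v\in I_\tau$ and $f_tv\in J'_t$. Put $m=U_k+1$. Since $t\leq\theta(m)\leq\psi(U_k)\leq R_k$, there is $w\in J'_{\theta(m)}$ with $f_tv=\pi_{\theta(m),t}w$. Hence
\begin{equation}\label{eq:injective}
 \pi_{\tau,W}v=g_Wf_tv=\pi_{m,W}g_mw.
\end{equation}
The left side lies in $I_W$. The right side lies in $J_W$, because $I_m=0$. So $\pi_{\tau,W}v=0$, and $v=0$ since $\pi_{\tau,W}$ is injective on $I_\tau$.

Now let $q\in P_k(x)[\psi C]$, say $a(q)\geq\psi(a')$ and $b(q)\geq\psi(b')$ with $(a',b')\in C$. Suppose that $e'_{q'}$ has a nonzero coefficient in $\Lambda e_q$. We show that $a(q')\geq a'$ and $b(q')\geq b'$.

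For the first inequality, assume $a'\geq1$ and put $c=a'-1$. Then $c<\theta(c)<a(q)\leq W$, so
\begin{equation}\label{eq:kernel}
 \pi_{t,c}f_te_q=f_c\pi_{\tau,\theta(c)}e_q=0.
\end{equation}
The bonding maps preserve the direct summands. Thus $\pi_{t,c}e'_{q'}=0$, which means $a(q')>c$.

The second inequality is clear if $b'\leq t$, since $b(q')\geq L_k$. If $b'>t$, then $\tau\leq\theta(b')\leq b(q)$, so $e_q$ lies in the image of $\pi_{\theta(b'),\tau}$. By \eqref{eq:interleaving}, $f_te_q$ lies in the image of $\pi_{b',t}$. Its component in the summand indexed by $q'$ is nonzero, so that summand is nonzero at level $b'$. Thus $b(q')\geq b'$.

We have shown that $\Lambda$ embeds the span of $\{e_q:q\in P_k(x)[\psi C]\}$ in the span of $\{e'_{q'}:q'\in P_k(y)[C]\}$. Comparing dimensions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:towers}]
If $x\mathrel Ey$, take the $\phi$-matchings from Theorem~\ref{thm:diagrams}(1). Lemma~\ref{lem:tree}(3) gives a $\phi$-interleaving of each pair of matched summands in \eqref{eq:tower}. Their direct sum is a $\phi$-interleaving of $A(x)$ and $A(y)$. The converse follows from Proposition~\ref{prop:count} and Theorem~\ref{thm:diagrams}(2).
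\end{proof}

\subsection{One vector space at every level}
Put $V=\Bbbk^{(\N)}$, with the discrete topology.

\begin{lemma}\label{lem:normalization}
The spaces $A(x)_t$ can be identified with $V$ so that the bonding maps become linear maps $\sigma_t^x:V\to V$, and $x\mapsto\sigma_t^x(v)$ is continuous for all $t\in\N$ and $v\in V$.
\end{lemma}
\begin{proof}
The basis of $A(x)_t$ consists of the triples $(k,q,\mu)$ such that $q\in P_k(x)$ and $(\mu,t)$ is a node of the corresponding summand. It is a subset of a fixed countable set of triples. It is infinite, because each of the infinitely many $k$ with $L_k\geq t$ contributes the empty word over a copy of $v_-=(0,L_k)$. Enumerate the fixed set once, and send the $j$th element of the basis to the $j$th standard vector of $V$.

Whether a given triple belongs to the basis, and where the bonding map sends it, depends only on $P_k(x)$, hence on finitely many coordinates of $x$. Finding the $j$th basis element, or the position of a given basis element, takes finitely many such tests. This proves continuity.
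\end{proof}

\section{From towers to topological groups}\label{sec:groups}

Let $\Var$ be a variety containing the additive group of $\Bbbk$, and hence of every $\Bbbk$-vector space. Write $F(X)$ for the free group of $\Var$ on a set $X$. We first attach a procountable group in $\Var$ to each tower. We then give a condition under which the group determines the tower.

\subsection{Making the bonding maps surjective}
Let $A$ be a tower of countable vector spaces. Choose disjoint countably infinite sets $X_0,X_1,\ldots$ and maps $\eta_t:X_{t+1}\to A_t$ such that every element of $A_t$ has infinitely many preimages. Put
\begin{equation}\label{eq:stage}
 F_t=F(X_0\cup\cdots\cup X_t),\qquad G_t(A)=A_t\times F_t.
\end{equation}
Extend $\eta_t$ to a homomorphism $F_{t+1}\to A_t$ that vanishes on $X_0\cup\cdots\cup X_t$. Let $\rho_t:F_{t+1}\to F_t$ be the retraction that kills $X_{t+1}$. Define the bonding homomorphism by
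\begin{equation}\label{eq:group-bonding}
 G_{t+1}(A)\longrightarrow G_t(A),\qquad
 (v,w)\longmapsto\bigl(\pi_{t+1,t}v+\eta_t(w),\ \rho_t(w)\bigr).
\end{equation}
It maps $\{0\}\times X_{t+1}$ onto $A_t\times\{1\}$ and fixes the generators of $F_t$, so it is surjective. Let $G(A)$ be the inverse limit. Any two choices of the sets $X_t$ and the maps $\eta_t$ differ by bijections, because all fibers are countably infinite. Hence $G(A)$ is well defined up to topological isomorphism.

\begin{proposition}\label{prop:invariance}
If $A$ and $B$ are interleaved, then $G(A)\topiso G(B)$.
\end{proposition}
\begin{proof}
We first show that $G(A)$ does not change when $A$ is restricted to a sequence of levels $t_0<t_1<\cdots$. Put
\begin{equation}\label{eq:regroup}
 Y_0=X_0\cup\cdots\cup X_{t_0},\qquad Y_{i+1}=X_{t_i+1}\cup\cdots\cup X_{t_{i+1}}.
\end{equation}
Then $G_{t_i}(A)=A_{t_i}\times F(Y_0\cup\cdots\cup Y_i)$. The composite bonding map $G_{t_{i+1}}(A)\to G_{t_i}(A)$ acts as $\pi_{t_{i+1},t_i}$ on the first factor and fixes the generators in $Y_0\cup\cdots\cup Y_i$. For $t_i\leq j<t_{i+1}$, it sends a generator $\xi\in X_{j+1}$ to $(\pi_{j,t_i}\eta_j(\xi),1)$. The resulting map $Y_{i+1}\to A_{t_i}$ has infinite fibers, since it extends $\eta_{t_i}$. So the system $(G_{t_i}(A))_i$ is an instance of the construction for the tower $(A_{t_i})_i$. Its limit is $G(A)$ by cofinality.

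Now let $(f,g)$ be a $\theta$-interleaving. Put $t_0=0$ and $t_{i+1}=\theta(t_i)$, and form the tower
\begin{equation}\label{eq:zigzag}
 A_{t_0}\xleftarrow{\ g_{t_0}\ }B_{t_1}\xleftarrow{\ f_{t_1}\ }A_{t_2}\xleftarrow{\ g_{t_2}\ }B_{t_3}\longleftarrow\cdots.
\end{equation}
By \eqref{eq:interleaving}, its even levels form a restriction of $A$, and its odd levels form a restriction of $B$. By the first paragraph, its group is isomorphic to both $G(A)$ and $G(B)$.
\end{proof}

\subsection{Recovering the tower from the limit}
For a prime $p$ and a group $K$, define the $\Fp$-vector space
\begin{equation}\label{eq:Phi}
 \Phi_p(K)=\text{the image of }\{z\in Z(K):z^p=1\}\text{ in }K/[K,K]K^p.
\end{equation}
For an abelian group $K$, let $\Phi_0(K)$ be its largest divisible subgroup. A surjective homomorphism sends central elements to central elements. Thus $\Phi_p$ and $\Phi_0$ are functorial for surjective homomorphisms. Both commute with finite direct products.

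Call the pair $(\Var,\Bbbk)$ \emph{admissible} in either of the following cases:
\begin{enumerate}
\item[(a)] $\Bbbk=\Fp$, $\Z/p\Z\in\Var$, and $\Phi_p(F(\N))=0$;
\item[(b)] $\Bbbk=\Q$ and $\Var$ is the variety of all abelian groups.
\end{enumerate}
Write $\Phi=\Phi_p$ in case (a) and $\Phi=\Phi_0$ in case (b). In both cases $\Phi(A_t)=A_t$ and $\Phi(F_t)=0$. The inclusion of the first factor therefore identifies
\begin{equation}\label{eq:recover}
 \Phi(G_t(A))=A_t.
\end{equation}
The map \eqref{eq:group-bonding} sends $(v,1)$ to $(\pi_{t+1,t}v,1)$, so under \eqref{eq:recover} it induces $\pi_{t+1,t}$.

\begin{theorem}\label{thm:transfer}
Let $(\Var,\Bbbk)$ be admissible, and let $A$ and $B$ be towers of countable vector spaces. Then $G(A)\topiso G(B)$ if and only if $A$ and $B$ are interleaved.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{prop:invariance}. For the other, we factor an isomorphism through the stages, as in \cite[Lemma~3.7]{GNP}. Let $u:G(A)\to G(B)$ be a topological isomorphism, and let $\kappa_t:G(A)\to G_t(A)$ and $\kappa'_t:G(B)\to G_t(B)$ be the projections. They are surjective, and their kernels form decreasing neighborhood bases at the identity. So there is a modulus $\theta$ with $\ker\kappa_{\theta(t)}\subseteq\ker(\kappa'_tu)$ and $\ker\kappa'_{\theta(t)}\subseteq\ker(\kappa_tu^{-1})$ for all $t$. We obtain surjective homomorphisms $f_t$ and $g_t$ with
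\begin{equation}\label{eq:factor}
 f_t\kappa_{\theta(t)}=\kappa'_tu,\qquad g_t\kappa'_{\theta(t)}=\kappa_tu^{-1}.
\end{equation}
They satisfy \eqref{eq:interleaving} for the two systems of groups: by \eqref{eq:factor}, each identity holds after composition with the surjective projection onto its domain. Every map in these identities is surjective, so we may apply $\Phi$. By \eqref{eq:recover}, the result is a $\theta$-interleaving of $A$ and $B$. Its maps are linear because they are additive and $\Bbbk$ is a prime field.
\end{proof}

\subsection{The choice of the prime}
The next lemma is where the hypothesis on the variety enters.

\begin{lemma}\label{lem:prime}
Let $\Var$ be a variety of least exponent $m\geq1$.
\begin{enumerate}
\item If $\Var$ is abelian and $p^2\mid m$, then $(\Var,\Fp)$ is admissible.
\item If $\Var$ is not abelian, then $(\Var,\Fp)$ is admissible for some prime $p\mid m$.
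\end{enumerate}
\end{lemma}
\begin{proof}
Put $F=F(\N)$. Its free generators have order $m$, so $\Z/p\Z\in\Var$ for every prime $p\mid m$.

In case (1), $F=(\Z/m\Z)^{(\N)}$. The elements killed by $p$ form the subgroup $(m/p)F\subseteq pF$. Hence $\Phi_p(F)=0$.

In case (2), the integers $j$ for which $[\xi^j,\zeta]=1$ is a law of $\Var$ form a subgroup $d\Z$ of $\Z$. It contains $m$ and does not contain $1$. Choose a prime $p\mid d$. Let $z\in Z(F)$ be represented by a word in the free generators, and let $j$ be the exponent sum of a generator $\xi$ in this word. Choose a generator $\zeta\ne\xi$ that does not occur in the word. Apply to the equation $[z,\zeta]=1$ the endomorphism that fixes $\xi$ and $\zeta$ and kills all other generators. This gives $[\xi^j,\zeta]=1$ in $F$, so that equation is a law of $\Var$, and $p\mid j$. Since $\xi$ was arbitrary, $z\in[F,F]F^p$. Hence $\Phi_p(F)=0$.
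\end{proof}

\section{A fixed stage group and the dichotomy}\label{sec:borel}

\subsection{The continuous reduction}

\begin{proposition}\label{prop:reduction}
Let $(\Var,\Bbbk)$ be admissible, and put $H=\Bbbk^{(\N)}\times F(\N)$. There is a continuous map $\alpha:2^\N\to\Epi(H)^\N$ such that $x\mathrel Ey$ if and only if $\alpha(x)\sim_H\alpha(y)$.
\end{proposition}
\begin{proof}
Identify each $A(x)_t$ with $V=\Bbbk^{(\N)}$ as in Lemma~\ref{lem:normalization}. The sets $X_t$ and the maps $\eta_t:X_{t+1}\to V$ can then be chosen independently of $x$. Fix isomorphisms $F_t\cong F(\N)$. The maps \eqref{eq:group-bonding} become surjective endomorphisms
\begin{equation}\label{eq:endomorphisms}
 \alpha_t(x)(v,w)=\bigl(\sigma_t^x(v)+\eta_t(w),\ \rho_t(w)\bigr)
\end{equation}
of $H$. Only $\sigma_t^x$ depends on $x$, so $\alpha$ is continuous. Since $G_H(\alpha(x))\topiso G(A(x))$, the equivalence follows from Theorems~\ref{thm:towers} and~\ref{thm:transfer}.
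\end{proof}

\subsection{Proofs of the group theorems}
To pass to closed permutation groups, we use the following result \cite[Proposition~5.2]{DDSWY}; see also \cite[Remark~3.2]{GNP}. The map is obtained by letting $G_H(\alpha)$ act on $\N\times H$ by left translation in each coordinate.

\begin{proposition}\label{prop:realization}
If $H$ is a countable group, some Borel map $\mathcal R_H:\Epi(H)^\N\to\Subg(S_\infty)$ satisfies $\mathcal R_H(\alpha)\topiso G_H(\alpha)$ for all $\alpha$. In particular, $\sim_H$ is analytic.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:fixed-group}]
The group $H$ in Proposition~\ref{prop:reduction} does not depend on $E$. By Proposition~\ref{prop:realization}, $\sim_H$ is therefore universal analytic for every admissible pair. Lemma~\ref{lem:prime}(1) with $m=p^2$ and case (b) of admissibility give the groups in \eqref{eq:examples}.

Let $\Qv$ be a quasivariety that is not abelian of squarefree exponent. It is closed under subgroups and direct products, and it contains every group whose finitely generated subgroups lie in $\Qv$. If its members have no common finite exponent, then some product of members has an element of infinite order. Hence $\Qv$ contains $\Z$, and with it every torsion-free abelian group. In this case take $H=\Q^{(\N)}\oplus\Z^{(\N)}$.

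Otherwise, let $\Var$ be the variety generated by $\Qv$, and let $m$ be its least exponent. Either $\Var$ is not abelian or $m$ is not squarefree. By Lemma~\ref{lem:prime}, $(\Var,\Fp)$ is admissible for some $p\mid m$. Every nontrivial element of $F(\N)$ survives in some member of $\Qv$, so $F(\N)$ embeds in a product of members and lies in $\Qv$. It has an element of order $p$, so $\Z/p\Z\in\Qv$. Thus $H=\Fp^{(\N)}\times F(\N)$ belongs to $\Qv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (2), take $H\in\Var$ from Theorem~\ref{thm:fixed-group}. Each $G_H(\alpha)$ is a subgroup of $H^\N$, so it lies in $\Var$. Hence $\mathcal R_H$ reduces $\sim_H$ to $\cong_\Var$, which is analytic by Proposition~\ref{prop:ambient}.

For (1), let $G$ be a procountable abelian group killed by a squarefree integer $m$. It is the topological direct product of its primary components, since the projections are multiplications by integers. The $p$-component is the limit of a surjective tower of countable $\Fp$-vector spaces. The bonding maps split, so this component is a product $\prod_{t\in\N}K_t$ of countable discrete $\Fp$-vector spaces. If infinitely many $K_t$ are infinite, group the factors into finite blocks that each contain an infinite factor. This identifies the product with $(\Fp^{(\N)})^\N$. Otherwise the product is isomorphic to $K$ or to $K\times\Fp^\N$, with $K$ a countable discrete $\Fp$-vector space. This leaves countably many possibilities for each of the finitely many primes dividing $m$.
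\end{proof}

\section{Countable ultrametric spaces}\label{sec:ultrametric}

We now realize an element $q$ of a diagram as a pair of isolated points. The coordinate $a(q)$ measures the distance from the pair to a distinguished point, and $b(q)$ measures the distance within the pair.

Regard $(k,\xi)\in\N_{>0}\times\N^\N$ as the sequence with first entry $k$ followed by $\xi$. For distinct points $z=(k,\xi)$ and $z'=(k',\xi')$, put $\nu(z,z')=-1$ if $k\ne k'$, and otherwise let $\nu(z,z')$ be the first index at which $\xi$ and $\xi'$ differ. Put $\nu(z,z)=\infty$. The distance between $z$ and $z'$ is then $2^{-\nu(z,z')-1}$.

Let $K_k$ consist of the points $(k,\xi)$ for which $\xi$ is the indicator function of a set of at most $k$ integers, all at least $M_k$. Let $z_k\in K_k$ correspond to the empty set. Recall that $P_k(x)\subseteq\N$. For $q\in P_k(x)$ and $\varepsilon\in\{0,1\}$, let $q^\varepsilon=(k,\xi)$, where $\xi(a(q))=q+1$, $\xi(b(q))=\varepsilon$, and $\xi$ vanishes elsewhere. Define
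\begin{equation}\label{eq:space}
 \Omega_k(x)=K_k\cup\{q^\varepsilon:q\in P_k(x),\ \varepsilon\in\{0,1\}\},\qquad
 \Omega(x)=\bigcup_{k\geq1}\Omega_k(x).
\end{equation}
By \eqref{eq:box}, for $z\in K_k$ and distinct $q,\tilde q\in P_k(x)$,
\begin{equation}\label{eq:distances}
 \nu(q^0,q^1)=b(q),\qquad
 \nu(q^\varepsilon,z)=a(q),\qquad
 \nu(q^\varepsilon,\tilde q^{\,\varepsilon'})=\min\{a(q),a(\tilde q)\}\leq W_k.
\end{equation}

Each $\Omega_k(x)$ is countable and compact, and different ones are at distance $1$. So $\Omega(x)$ is a countable closed set whose balls of radius less than $1$ are compact. It is the branch space of the pruned tree $T(x)$ of its finite initial segments. The map $x\mapsto T(x)$ is continuous, because the nodes beginning with $k$ depend only on $P_k(x)$.

The points $q^\varepsilon$ have Cantor--Bendixson rank $0$. The point of $K_k$ given by a set with $j$ elements has rank $k-j$. Consequently, $\Omega_k(x)$ has no point of rank greater than $k$, and every point of $\Omega(x)$ of rank $k$ other than $z_k$ lies in some $K_l$ with $l>k$.

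\begin{proof}[Proof of Theorem~\ref{thm:ultrametric}]
The relation is analytic, because a uniform homeomorphism and its inverse are coded by a modulus and by maps between levels of the two trees, subject to Borel conditions. We show that $x\mathrel Ey$ if and only if $\Omega(x)$ and $\Omega(y)$ are uniformly homeomorphic.

Suppose $x\mathrel Ey$, and take $\phi$-matchings $\chi_k:P_k(x)\to P_k(y)$ from Theorem~\ref{thm:diagrams}(1). Let $h$ fix each $K_k$ pointwise and send $q^\varepsilon$ to $(\chi_kq)^\varepsilon$. By \eqref{eq:distances}, the numbers $\nu(z,z')$ and $\nu(hz,hz')$ are $\phi$-close for all distinct $z,z'$ in the same $\Omega_k(x)$. So $\nu(z,z')\geq\phi(c)$ implies $\nu(hz,hz')\geq c$, and likewise for $h^{-1}$. Thus $h$ is a uniform homeomorphism.

Conversely, let $h:\Omega(x)\to\Omega(y)$ be a uniform homeomorphism. Choose a modulus $\theta$ such that
\begin{equation}\label{eq:uniform}
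 \nu(z,z')\geq\theta(c)\quad\Longrightarrow\quad\nu(hz,hz')\geq c\qquad(c\in\N),
\end{equation}
and such that the same holds for $h^{-1}$. Put $\psi(c)=\theta(c+1)$, and let $k$ be $\psi$-spread. Then
\begin{equation}\label{eq:scales}
 \theta(0)\leq\theta(W_k+1)\leq L_k\leq M_l\qquad(l\geq k).
\end{equation}

The point $h(z_k)$ has rank $k$. If it lay in $K_l$ with $l>k$, we would have $\nu(hz_k,z_l)\geq M_l\geq\theta(0)$. Then $h^{-1}(z_l)$ would be a point of $\Omega_k(x)$ of rank $l$, which is impossible. Hence $h(z_k)=z_k$.

Let $C\subseteq\N^2$ be finite and $q\in P_k(x)[\psi C]$, say $a(q)\geq\psi(a')$ and $b(q)\geq\psi(b')$ with $(a',b')\in C$. By \eqref{eq:distances} and \eqref{eq:uniform},
\begin{equation}\label{eq:images}
 \nu(hq^\varepsilon,z_k)\geq a',\qquad\nu(hq^0,hq^1)\geq b'.
\end{equation}
In particular, both images lie in $\Omega_k(y)$. Neither lies in $K_k$, for otherwise $\nu(hq^\varepsilon,z_k)\geq M_k\geq\theta(W_k+1)$, and applying $h^{-1}$ would give $a(q)>W_k$. Moreover, $b(q)\geq L_k\geq\theta(W_k+1)$ gives $\nu(hq^0,hq^1)>W_k$. By \eqref{eq:distances}, the two images form the pair associated with a single $q'\in P_k(y)$. By \eqref{eq:images}, $q'\in P_k(y)[C]$.

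The map $q\mapsto q'$ is injective because $h$ is. Thus $|P_k(x)[\psi C]|\leq|P_k(y)[C]|$ for all $\psi$-spread $k$ and all finite $C$. Theorem~\ref{thm:diagrams}(2) now gives $x\mathrel Ey$.
\end{proof}

\section{Limitations}\label{sec:limitations}

Theorem~\ref{thm:main} covers every variety, and Theorem~\ref{thm:fixed-group} every quasivariety, but we do not describe the individual groups $H$ for which $\sim_H$ is universal. This property is not determined by the laws of $H$. For example, surjective endomorphisms of $(\Z/p^2\Z)^{(\N)}$ split, so all their inverse limits are products of discrete groups, whereas adding the summand $(\Z/p\Z)^{(\N)}$ yields universality.

The groups in our reductions cannot all be made locally compact, by the upper bound of \cite{KNT}. Likewise, the spaces in Theorem~\ref{thm:ultrametric} cannot all be made compact, since homeomorphism of zero-dimensional compact metrizable spaces is classifiable by countable structures through Stone duality. Finally, the modulus in Theorem~\ref{thm:diagrams}(1) depends on a witness to $x\mathrel Ey$ and may grow arbitrarily fast. The argument therefore says nothing about bi-Lipschitz classification of ultrametric spaces.

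\end{document}
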